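\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\fkso}{{\sf F}$k${\sf SO}\xspace}
\newcommand{\Sm}{\mathsf{Small}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\optB}{\mathtt{opt}_B}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}

\title{A Constant-Factor Approximation for\\ Fault-tolerant $k$-Supplier with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

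\begin{document}
\maketitle

\begin{abstract}
We give the first constant-factor approximation for Fault-tolerant $k$-Supplier with Outliers (\fkso). In this problem one opens $k$ facilities and selects $m$ clients, so as to minimize the largest distance from a selected client $v$ to its $\ell_v$-th nearest open facility. Chakrabarty, Cote, and Sarkar obtained the ratio $\min\set{4t-1,2^t+1}$, where $t$ counts the distinct fault-tolerances $\ell_v$, and asked whether the dependence on $t$ can be removed.

Our main result is a deterministic polynomial-time $7$-approximation for arbitrary fault-tolerances. We also reach the ratio $3$ under any one of three relaxations: opening $k+\max_v\ell_v-1$ facilities, opening $(1+\eps)k$ facilities, or serving $(1-\eps)m$ clients. For each of these, with $\eps<1/e$, the ratio $3$ is optimal unless $\mathrm{P}=\mathrm{NP}$.

Both algorithms follow the round-or-cut schema. Their valid inequalities account for facilities one at a time, which lets a client combine facilities that were reserved for several of its neighbors.
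\end{abstract}

\section{Introduction}\label{sec:intro}

In the $k$-Supplier problem, clients $C$ and facilities $F$ lie in a metric space, and one must open $k$ facilities so that the farthest client is as close as possible to an open one. Its approximability is exactly $3$, assuming $\mathrm{P}\ne\mathrm{NP}$~\cite{HS86}.

Two extensions make the model more realistic. Under \emph{fault-tolerance}, a client $v$ guards against closures by asking for $\ell_v$ nearby facilities. With \emph{outliers}, only $m$ clients of our choice have to be served, so that a few remote clients cannot dictate the solution. Neither extension alone changes the ratio. The Hochbaum--Shmoys procedure handles fault-tolerance if it visits clients in decreasing order of $\ell_v$ (see~\cite{CCS24}), and Charikar, Khuller, Mount, and Narasimhan~\cite{CKMN01} gave a $3$-approximation with outliers.

The combination, Fault-tolerant $k$-Supplier with Outliers (\fkso), has been harder to understand. Inamdar and Varadarajan~\cite{IV20} introduced it and obtained a constant ratio when all $\ell_v$ are equal. Chakrabarty, Cote, and Sarkar~\cite{CCS24} gave a $\min\set{4t-1,2^t+1}$-approximation, where $t$ is the number of distinct values of $\ell_v$ and can be as large as $k$. We know of no later improvement. They also showed that their method, which rounds over a ``good partition'' of the clients, must lose a factor $\Omega(t)$. They left open whether \fkso has an $O(1)$-approximation or a super-constant hardness.

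\paragraph*{Our Contributions}
We start, in Section~\ref{sec:three}, with an algorithm that attains the ratio $3$ for arbitrary fault-tolerances but may open $\lmax-1$ extra facilities, where $\lmax:=\max_v\ell_v$ (Theorem~\ref{thm:three}). It follows that the ratio $3$ is attainable with $(1+\eps)k$ facilities and $m$ clients, and also with $k$ facilities and $(1-\eps)m$ clients (Corollary~\ref{cor:eps}). The ratio in these statements is the best possible.

Our main result, in Section~\ref{sec:seven}, is a $7$-approximation that violates no constraint (Theorem~\ref{thm:main}). This answers the question of~\cite{CCS24} and improves their ratio for every $t\ge3$. Their ratios $3$ and $5$ for $t=1,2$ remain the best known. We do not settle whether \fkso has a true $3$-approximation.

The obstacle identified in~\cite{CCS24} is a conflict between two orders. Handling outliers calls for visiting clients in order of fractional coverage, while handling fault-tolerance calls for visiting them in order of $\ell_v$. A good partition gives every client a single representative that dominates it in both orders. We drop this requirement. A client may use the facilities reserved by all of its earlier neighbors together, and it reserves only what is still missing. Whatever the order, the inliers of an optimal solution reserve at most $k$ facilities (Lemma~\ref{lem:admissible}).

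Meeting the budget exactly takes more work, because \fkso contains a knapsack problem. Here we build on the approach of Jia, Sheth, and Svensson~\cite{JSS20} to Colorful $k$-Center. They observe that two nearby optimal clusters can be merged to save a center. If no two are nearby, they guess three clusters whose enlargement gains the most points, and then treat dense regions by dynamic programming and sparse regions by LP rounding. We borrow this outline, including its counting thresholds. Two new difficulties arise in our setting. A merge saves only as many facilities as the smallest fault-tolerance involved, so we can separate only the clients above some threshold. Moreover, the dense and sparse parts stay coupled, since clients below the threshold may share facilities with both. We handle the coupling by placing both parts in one budgeting problem.

\subsection{Related Work}
Ordering clients by fractional coverage is due to Chakrabarty, Goyal, and Krishnaswamy~\cite{CGK20} and to Harris, Pensyl, Srinivasan, and Trinh~\cite{HPST19}. Chakrabarty and Negahbani~\cite{CN19} combined it with round-or-cut: they move client weights to representatives, solve a simpler problem exactly, and derive a cut if its optimum is too small. Both~\cite{CCS24} and our Section~\ref{sec:budget} follow this pattern. Anegg, Angelidakis, Kurpisz, and Zenklusen~\cite{AAKZ20} combined round-or-cut with dynamic programming to turn a pseudo-approximation for Colorful $k$-Center into a true approximation.

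Fault-tolerant $k$-Center without outliers was studied by Khuller, Pless, and Sussmann~\cite{KPS00}, among others. Goyal and Jaiswal~\cite{GJ21} give $3$-approximations for a family of constrained supplier problems with outliers that includes a fault-tolerant variant. Their running time is exponential in $k$.

\section{Preliminaries}\label{sec:prelim}

A set $S\subseteq F$ \emph{serves $v$ within distance $\rho$} if at least $\ell_v$ facilities of $S$ are at distance at most $\rho$ from $v$.

\begin{definition}[\fkso]
The input is a finite metric space $(C\cup F,d)$, positive integers $k\le\abs F$ and $m\le n:=\abs C$, and a fault-tolerance $\ell_v\in[k]$ for each $v\in C$. The task is to find at most $k$ facilities that serve at least $m$ clients within the smallest possible distance.
\end{definition}

Let $r$ be the optimum, which is one of the client--facility distances. To \emph{guess} an object means to try all of its polynomially many values, stop each trial at the time bound proved for the correct value, and keep the best valid output. We guess $r$. Put $B_v:=\set{f\in F:d(v,f)\le r}$, and discard the clients with $\abs{B_v}<\ell_v$, since the optimum does not serve them. For a vector $y$ and a set $Q$ we write $y(Q):=\sum_{v\in Q}y_v$.

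Clients $u$ and $v$ are \emph{adjacent}, or \emph{neighbors}, if $B_u\cap B_v\neq\emptyset$. In particular, each client is its own neighbor. Let $h(u,v)$ be the number of \emph{hops} on a shortest path in this graph. The triangle inequality gives the following.

\begin{observation}\label{obs:hops}
If $h(u,v)\le i$, then every facility of $B_u$ is within distance $(2i+1)r$ of $v$.
\end{observation}

\begin{definition}[Witness]
A \emph{witness} is a set $T\subseteq C$ together with a set $S_v\subseteq B_v$ of size $\ell_v$ for each $v\in T$. For $Q\subseteq T$ let $S(Q):=\bigcup_{v\in Q}S_v$. The \emph{cost} of the witness is $\abs{S(T)}$.
\end{definition}

The optimum provides a witness of size exactly $m$ and cost at most $k$. Witnesses appear only in the analysis.

Fix a total order $\prec$ on $C$ in which $u\prec v$ implies $\ell_u\le\ell_v$. As in~\cite{HS86,CCS24}, we split a witness $T$ into \emph{clusters}: the $\prec$-largest unassigned client of $T$ becomes a \emph{center}, its unassigned neighbors in $T$ form its cluster, and we repeat. A center is the largest member of its cluster and is adjacent to every member. Distinct centers are not adjacent.

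All of our cuts come from the next lemma.

\begin{definition}[Admissible sequence]
A sequence $u_1,u_2,\dots$ of clients, possibly with repetitions, is \emph{admissible} if for every $i$ there are at most $\ell_{u_i}$ indices $j\le i$ such that $u_j$ is adjacent to $u_i$.
\end{definition}

\begin{lemma}\label{lem:admissible}
For any admissible sequence and any witness $T$, one can choose pairwise distinct facilities $\phi(i)\in S_{u_i}$ for all indices $i$ with $u_i\in T$.
\end{lemma}
\begin{proof}
Choose them in increasing order of $i$. If an earlier choice $\phi(j)$ lies in $S_{u_i}$, then $u_j$ is adjacent to $u_i$. There are at most $\ell_{u_i}-1$ such indices $j<i$, so some facility of $S_{u_i}$ is still free.
\end{proof}

Our cuts have an inverse-polynomial margin. We can therefore drive round-or-cut by the perceptron algorithm in place of the ellipsoid method. A vector $x\in\QQ^C$ plays the role of fractional coverage. We include the classical convergence argument~\cite{Nov62}.

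\begin{lemma}\label{lem:perceptron}
Fix $T\subseteq C$ and $\delta,\Lambda>0$. Suppose that a procedure, given any $x\in\QQ^C$, either succeeds or returns a \emph{cut} $y\in\QQ^C$ with
\[
y\cdot x\le0,\qquad y(T)\ge\delta,\qquad \|y\|_1\le\Lambda .
\]
Start from $x=0$ and replace $x$ by $x+y$ after each cut. Then the procedure succeeds after at most $n\Lambda^2/\delta^2$ cuts.
\end{lemma}
\begin{proof}
A cut raises $x(T)$ by at least $\delta$ and raises $\|x\|_2^2$ by at most $\Lambda^2$. After $q$ cuts, $q\delta\le x(T)\le\sqrt n\,\|x\|_2\le\Lambda\sqrt{nq}$.
\end{proof}

In both of our applications, the encoding length of $y$ is bounded by a polynomial in the size of the instance, independently of $x$. Hence $x$ also keeps polynomial length.

\section{\texorpdfstring{Bicriteria $3$-approximations}{Bicriteria 3-approximations}}\label{sec:three}

In this section, ``served'' means served within distance $3r$. Our goal is the following theorem.

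\begin{theorem}\label{thm:three}
There is a deterministic polynomial-time algorithm that, whenever a witness of size $m$ and cost at most $k$ exists, opens at most $k+\lmax-1$ facilities and serves at least $m$ clients within distance $3r$.
\end{theorem}

The algorithm grows a set $Y$ of open facilities in greedy steps, in the spirit of~\cite{CKMN01}. Before each step, define
\[
\rho_v:=\ell_v-\abs{\set{f\in Y:d(v,f)\le3r}},\quad k':=k-\abs Y,\quad m':=m-\abs{\set{v:\rho_v\le0}},\quad \theta:=k'/m'.
\]
Thus $v$ is unserved exactly when $\rho_v\ge1$, and $\theta$ is the number of facilities that we can afford per additional client. A step opens $a$ facilities in a single ball $B_c$, and the clients it serves must pay for them. For $c\in C$ and $a\in[\lmax]$, the system $\mathrm{LP}(c,a)$ has a variable $\pi_{uf}\ge0$ for each client $u$ with $1\le\rho_u\le a$ and each $f\in(B_u\cap B_c)\setminus Y$. Its constraints are
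\begin{align}
&\textstyle\sum_{u,f}\pi_{uf}=a, \tag{L1}\label{L1}\\
\forall f,\quad&\textstyle\sum_u\pi_{uf}\le1, \tag{L2}\label{L2}\\
\forall i\in[a],\quad&\textstyle\sum_{u:\rho_u\le i}\sum_f\pi_{uf}\le i, \tag{L3}\label{L3}\\
\forall u,\quad&\textstyle\sum_f\pi_{uf}\le\theta. \tag{L4}\label{L4}
\end{align}
The rows of \eqref{L1}--\eqref{L3} are incidence vectors of two laminar families, so they form a totally unimodular matrix~\cite{Sch03}. Without \eqref{L4}, the system therefore describes an integral polytope. We view its integral points as sets of pairs $(u,f)$.

\begin{algorithm}[ht]
\caption{One round-or-cut iteration at distance $3r$}\label{alg:three}
\begin{algorithmic}[1]
\Require $x\in\QQ^C$
\State $Y\gets\emptyset$; \ $\alpha\gets0$; \ $\beta\gets0$ \Comment{$u$ owns $\alpha_u$ facilities and has paid $\beta_u$}
\While{$Y$ serves fewer than $m$ clients}
  \State compute $\rho$ and $\theta$
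  \If{no system $\mathrm{LP}(c,a)$ is feasible} \Return the cut $y:=\beta-\alpha$ \EndIf
  \State $\pi\gets$ a vertex of some feasible $\mathrm{LP}(c,a)$
  \State $M\gets$ an integral solution of \eqref{L1}--\eqref{L3} for $(c,a)$ that maximizes $\sum_{(u,f)\in M}x_u$\label{ln:M}
  \For{$(u,f)\in M$ in nondecreasing order of $\rho_u$}
     \State add $f$ to $Y$ with \emph{owner} $u$; \ $\alpha_u\gets\alpha_u+1$
  \EndFor
  \State $\beta_u\gets\beta_u+\sum_f\pi_{uf}$ for all $u$
\EndWhile
\State \Return $Y$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:invariants}
Algorithm~\ref{alg:three} has the following properties.
\begin{enumerate}
\item At the start of each step, $k'>0$, unserved clients have $\beta_u=0$, and served clients have $\beta_u\le\theta$. In particular, a returned set $Y$ has size at most $k+\lmax-1$.
\item The owners, listed in the order in which their facilities were opened, form an admissible sequence.
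\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{L1} and \eqref{L2}, a step opens $a$ new facilities of $B_c$. Any client that has a variable is adjacent to $c$ and has $\rho_u\le a$, so it becomes served. Hence a client pays in at most one step. By \eqref{L1} and \eqref{L4}, the number $b$ of newly served clients satisfies $a\le\theta b$. If another step follows, then $b<m'$, so $a<k'$ and $(k'-a)/(m'-b)\ge\theta$. Thus $k'$ stays positive and $\theta$ never decreases. This proves the first part.

For the second part, consider an occurrence of $u$ as an owner, with $\rho_u$ taken at the start of that step. Facilities owned by neighbors of $u$ are within distance $3r$ of $u$, so earlier steps opened at most $\ell_u-\rho_u$ of them. By \eqref{L3}, the occurrence is among the first $\rho_u$ of its own step.
\end{proof}

Next we show that a step is available whenever some set of unserved clients can be completed cheaply enough.

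\begin{lemma}\label{lem:step}
Let $U$ be a nonempty set of unserved clients. For $v\in U$ let $R_v\subseteq B_v\setminus Y$ have size $\rho_v$, and write $R(Q):=\bigcup_{v\in Q}R_v$. If $\abs{R(U)}\le\theta\abs U$, then some system $\mathrm{LP}(c,a)$ is feasible.
\end{lemma}
\begin{proof}
Take a minimal nonempty $Q\subseteq U$ with $\abs{R(Q)}\le\theta\abs Q$. For nonempty $A\subseteq R(Q)$, let $Q_A:=\set{v\in Q:R_v\cap A\ne\emptyset}$. Since $Q\setminus Q_A$ is a proper subset of $Q$,
\[
\theta\abs{Q\setminus Q_A}\le\abs{R(Q\setminus Q_A)}\le\abs{R(Q)}-\abs A\le\theta\abs Q-\abs A .
\]
So $\abs A\le\theta\abs{Q_A}$. Let $c\in Q$ maximize $\rho_c$. By the fractional form of Hall's theorem, there is a flow in which each $f\in R_c$ receives exactly $1$, and each $u\in Q$ sends at most $\theta$ in total, only to facilities of $R_u$.

Let $a$ be the least positive integer such that the clients with $\rho_u\le a$ send at least $a$. The total flow is $\rho_c$, so $a$ exists and $a\le\rho_c$. Keep only the flow of these clients, and scale it down to total $a$. The result satisfies \eqref{L1}, \eqref{L2}, and \eqref{L4}. It satisfies \eqref{L3} by the minimality of $a$.
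\end{proof}

\begin{lemma}\label{lem:cut-three}
Let $T$ be a witness of size $m$ and cost at most $k$. If Algorithm~\ref{alg:three} returns $y$, then $y\cdot x\le0$, $y(T)\ge1/n$, and $\|y\|_1\le2k$.
\end{lemma}
\begin{proof}
By integrality, the set $M$ in Line~\ref{ln:M} satisfies $\sum_{(u,f)\in M}x_u\ge\sum_{u,f}\pi_{uf}x_u$. Summing over the steps gives $y\cdot x\le0$. Also $\alpha(C)=\beta(C)=\abs Y<k$, so $y(C)=0$ and $\|y\|_1\le2k$.

To bound $y(T)$, form a bipartite graph with $S(T)$ on the left and $Y$ on the right, joining facilities at distance at most $2r$. By Lemmas~\ref{lem:admissible} and~\ref{lem:invariants}, it has a matching of size $\alpha(T)$. Start from the matching that pairs each facility of $S(T)\cap Y$ with itself, and augment it to a maximum matching. Augmentation keeps matched vertices matched. So the set $Z$ of matched left vertices contains $S(T)\cap Y$, and $\abs Z\ge\alpha(T)$.

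Let $U$ be the set of unserved clients in $T$, and let $O$ be the set of served clients outside $T$. Then $\abs U=m'+\abs O>0$. For $v\in U$, the partners of $S_v\cap Z$ are distinct open facilities within distance $3r$ of $v$. Hence $\abs{S_v\setminus Z}\ge\rho_v$, and we may choose $R_v\subseteq S_v\setminus Z$ of size $\rho_v$. These sets avoid $Y$. Since no system is feasible, Lemma~\ref{lem:step} gives
\[
k'+\theta\abs O=\theta\abs U<\abs{R(U)}\le k-\alpha(T)=k'+\alpha(C\setminus T).
\]
Both $\theta\abs O$ and $\alpha(C\setminus T)$ are multiples of $1/m'$, so they differ by at least $1/n$. By Lemma~\ref{lem:invariants}, $\beta(C\setminus T)\le\theta\abs O$. Therefore $y(T)=\alpha(C\setminus T)-\beta(C\setminus T)\ge1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Algorithm~\ref{alg:three} makes at most $k$ steps, and each takes polynomial time. By Lemmas~\ref{lem:perceptron} and~\ref{lem:cut-three}, it returns a set $Y$ after at most $4k^2n^3$ cuts. This set serves $m$ clients, and Lemma~\ref{lem:invariants} bounds its size.
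\end{proof}

Guessing the largest items, as is customary for knapsack problems, makes the violation relative instead of additive.

\begin{corollary}\label{cor:eps}
For each fixed $\eps>0$, each of the following can be found in polynomial time:
\begin{enumerate}
\item at most $(1+\eps)k$ facilities that serve $m$ clients within distance $3r$;
\item at most $k$ facilities that serve $(1-\eps)m$ clients within distance $3r$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $q:=\lceil1/\eps\rceil$. Let $K_1,K_2,\dots$ be the clusters of an optimal witness $T$ of size $m$, with centers $c_1\succ c_2\succ\cdots$. Any $\ell_{c_i}$ facilities of $B_{c_i}$ serve $K_i$, and $\sum_i\ell_{c_i}\le k$. So if there are at most $q$ clusters, guessing their centers suffices.

Otherwise, guess $c_1,\dots,c_q$. No client of $T':=T\setminus(K_1\cup\dots\cup K_q)$ is adjacent to these centers, so $T'$ has cost at most $k_0:=k-\sum_{i\le q}\ell_{c_i}$. Its fault-tolerances are at most $\ell_{c_q}\le k/q$. Open $\ell_{c_i}$ facilities of $B_{c_i}$ for each $i\le q$. Delete the clients that are now served and the clients with $\ell_v>\ell_{c_q}$. Guess how many clients of $T'$ remain, and apply Theorem~\ref{thm:three} with that target and budget $k_0$. In total we serve at least $m$ clients with fewer than $k+\ell_{c_q}$ facilities, which proves the first part.

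For the second part, also guess the index $i\le q$ that minimizes $\abs{K_i}$, and repeat the construction without opening facilities for $c_i$. This saves $\ell_{c_i}\ge\ell_{c_q}$ facilities and loses at most $\abs{K_i}\le m/q$ clients.
\end{proof}

\subsection{Tightness and a limiting example}
When all $\ell_v=1$, Theorem~\ref{thm:three} is a true approximation, so its ratio cannot be improved unless $\mathrm P=\mathrm{NP}$. The same holds for Corollary~\ref{cor:eps} when $\eps<1/e$. Indeed, Feige~\cite{Fei98} showed that for each $\delta>0$ it is NP-hard to distinguish set systems covered by $k$ sets from those in which any $k$ sets cover at most a $1-1/e+\delta$ fraction of the elements. Make the elements clients and the sets facilities, with $m=n$ and all $\ell_v=1$. Put an element at distance $1$ from the sets containing it and $3$ from the other sets, and let all remaining distances be $2$. Either part of the corollary with a ratio below $3$ would distinguish the two cases. For the first part, note that the best $k$ sets in a cover by $(1+\eps)k$ sets cover at least a $1-\eps$ fraction.

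Algorithm~\ref{alg:three} does need its extra facilities. Take two distant sites, with $k=3$ and $m=4$. The first has two facilities and three clients of fault-tolerance $2$. The second has three facilities and four clients of fault-tolerance $3$. The first site offers more clients per facility, and the algorithm may open it, but the only solution of small radius uses the second. An exact budget forces us to solve such knapsack problems.

\section{\texorpdfstring{A $7$-approximation for \fkso}{A 7-approximation for FkSO}}\label{sec:seven}

From now on, ``served'' means served within distance $7r$. By Observation~\ref{obs:hops}, a client can use the facilities of any client within three hops. We prove our main result.

\begin{theorem}\label{thm:main}
\fkso has a deterministic polynomial-time $7$-approximation, for arbitrary fault-tolerances.
\end{theorem}

In Section~\ref{sec:prepare}, a constant number of guesses leaves a witness with $L$ facilities and $3g$ clients to spare, for certain numbers $L$ and $g$. These numbers may be zero, but the smaller they are, the more structure the witness has. Section~\ref{sec:bigsmall} uses this structure to find the clients that need knapsack-like treatment. Section~\ref{sec:budget} sets up a budgeting problem that yields either a cut or a solution, and rounding that solution costs at most $L$ facilities and $3g$ clients.

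\subsection{Preparing the instance}\label{sec:prepare}

We allow client weights $w_v\in\set{0,1}$, initially all $1$. A \emph{solution} of a weighted instance is a set of at most $k$ facilities that serves weight at least $m$. Our reductions change $w$, $k$, and $m$, and lower some fault-tolerances while keeping them positive. They never change the balls $B_v$ or the hop distances.

We will fix a set $H$ of \emph{high} clients that is a final segment of $\prec$, and an integer $L\ge0$. The other clients are \emph{low}. We always maintain
\begin{equation}\label{eq:threshold}
\ell_u\le L\le\ell_v\qquad\text{for all low $u$ and all high $v$.}
\end{equation}
For $v\in H$, let
\[
D_i(v):=\set{u\in H:u\preceq v,\ h(u,v)\le i}.
\]

\begin{definition}[Prepared instance]\label{def:prepared}
A weighted instance with $H$ and $L$ as above and an integer $g\ge0$ is \emph{prepared} if it has a witness $T$ with the following properties.
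\begin{enumerate}
\item[\rm(P1)] $T\cap H$ is partitioned into clusters. The largest member of each cluster, its center, is adjacent to all its members. No high client is within two hops of members of two different clusters.
\item[\rm(P2)] The cost of $T$ is at most $k-L$.
\item[\rm(P3)] $w(T)\ge m+3g$.
\item[\rm(P4)] Every $v\in T\cap H$ has $\gain(v):=w(D_3(v)\setminus T)\le g$.
\end{enumerate}
\end{definition}

We reach a prepared instance by setting aside facilities in a few balls. A \emph{move} is a list of at most three \emph{bundles} $(u,a)$, where $u$ is a client with $\ell_u\ge L$ and $a\in\set{0,\dots,k}$. Its \emph{size} is the sum of the numbers $a$. To define the \emph{credit} $\gamma(v)$ of a client, start at $\gamma=0$ and go through the bundles in order. For each bundle $(u,a)$ with $h(u,v)\le3$, set
\[
\gamma\gets\max\set{\gamma,\ \min\set{\gamma+a,\ \ell_u}}.
\]
The move \emph{settles} $v$ if $\gamma(v)\ge\ell_v$. Let $\sigma(v)$ be the total size of the bundles within three hops of $v$. Then $\min\set{\sigma(v),L}\le\gamma(v)\le\sigma(v)$, so an unsettled low client has $\sigma(v)=\gamma(v)<\ell_v$.

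\emph{Applying} the move changes the instance as follows. We decrease $k$ by the size of the move. We decrease $m$ by the weight of the settled clients, and then set their weights to $0$. Finally, we decrease $\ell_v$ by $\sigma(v)$ for every unsettled low client $v$, and re-sort the low clients in $\prec$. High clients keep their fault-tolerances and their order, so \eqref{eq:threshold} persists.

\begin{lemma}\label{lem:undo}
A solution of the instance after a move can be extended, in polynomial time, to a solution of the instance before the move.
\end{lemma}
\begin{proof}
For each bundle $(u,a)$ in order, open $a$ further facilities of $B_u$, or all remaining ones if there are fewer. This respects the old budget. Below, fault-tolerances are those of the old instance.

Let $s$ be the number of open facilities within distance $7r$ of a client $v$, and let $s_0$ be its initial value. As $\abs{B_u}\ge\ell_u$, a bundle within three hops of $v$ brings $s$ to at least $\min\set{s+a,\ell_u}$. By induction, at the end we have both $s\ge\gamma(v)$ and $s\ge\min\set{s_0+\sigma(v),L}$. The first bound shows that settled clients are served. The second shows that an unsettled low client that was served in the new instance is now served in the old one. For high clients this is immediate.
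\end{proof}

Call $w(T)-m$ the \emph{surplus} of a witness $T$. Whenever we apply a move, we will remove only settled clients from $T$. The surplus then increases by the old weight of the settled clients that were outside $T$.

Our first move saves $L$ facilities.

\begin{lemma}\label{lem:save}
One can choose $H$, $L$, and at most one move so that the resulting instance has a witness of nonnegative surplus that satisfies {\rm(P1)} and {\rm(P2)}.
\end{lemma}
\begin{proof}
Take an optimal witness $T$ with the clusters of Section~\ref{sec:prelim}. For a final segment $I$ of $\prec$, the \emph{$I$-clusters} are the nonempty intersections of these clusters with $I$. Each contains its original center. Call $I$ \emph{separated} if no client of $I$ is within two hops of two different $I$-clusters. The empty segment is separated, and we let $H$ be the longest separated segment.

If $H=C$, take $L=0$ and make no move. Otherwise, let $z$ be the largest client outside $H$, and put $L:=\ell_z$ and $H^+:=H\cup\set z$. Then \eqref{eq:threshold} holds. We distinguish two cases.

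\medskip\noindent\emph{Case 1: for some $I\in\set{H,H^+}$, the sets $S(K)$ of the $I$-clusters $K$ are pairwise disjoint, and some $u\in H^+$ is within two hops of two different $I$-clusters $K_1,K_2$.}

For $i=1,2$, let $c_i$ be the center of $K_i$, and let $j_i\in K_i$ satisfy $h(u,j_i)\le2$. Put $a_i:=\abs{S(K_i)}-L\ge0$ and $Z:=S(K_1)\cup S(K_2)$. We use the move
\[
(u,L),\ (c_1,a_1),\ (c_2,a_2),
\]
whose size is $\abs Z-L$. A client $v\in T$ with $h(u,v)>3$ is not adjacent to $j_i$, so $S_v$ misses $S_{j_i}$. Since $\abs{S_{j_i}}\ge L$, such a client satisfies
\begin{equation}\label{eq:far}
\abs{S_v\cap S(K_i)}\le a_i .
\end{equation}

Every $v\in K_i$ is settled. If $h(u,v)\le3$, then $\gamma(v)\ge\min\set{L+a_i,\ell_{c_i}}\ge\ell_v$. Otherwise \eqref{eq:far} gives $\ell_v\le a_i$, and $\gamma(v)\ge\min\set{a_i,\ell_{c_i}}\ge\ell_v$.

Remove $K_1$, $K_2$, and all settled low clients from $T$. A remaining high client $v$ has $S_v\cap Z=\emptyset$, by disjointness. A remaining low client $v$ has $h(u,v)>3$, since otherwise the first bundle would settle it. Also, $S_v$ can meet $S(K_i)$ only if $h(v,c_i)\le2$. So \eqref{eq:far} gives $\abs{S_v\cap Z}\le\sigma(v)$, and we can shrink $S_v$ to its new size while avoiding $Z$. The cost falls by at least $\abs Z$, which exceeds the size of the move by $L$.

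\medskip\noindent\emph{Case 2: Case 1 does not apply.}

Since $H^+$ is not separated, the sets $S(K)$ of the $H^+$-clusters cannot be pairwise disjoint. Those of the $H$-clusters are pairwise disjoint, because $H$ is separated. Hence $z\in T$, and $S_z$ meets $S(K)$ for an $H$-cluster $K$ whose original cluster does not contain $z$. As Case~1 fails for $I=H$ and $u=z$, no other $H$-cluster is within two hops of $z$. It follows that $z$ is a center, since otherwise its center would be a neighbor in another $H$-cluster.

Let $c$ be the center of $K$. Then $h(c,z)\le2$. The centers $c$ and $z$ are not adjacent, so $Z:=S_c\cup S_z$ has size $\ell_c+L$. We use the move $(c,\ell_c)$, which settles $K$ and every low client within three hops of $c$. Any $v\in T$ with $S_v\cap Z\ne\emptyset$ is adjacent to $c$ or $z$. So it is within three hops of $c$, and it lies in $K$ if it is high. Removing $K$ and the settled low clients from $T$ therefore lowers the cost by at least $\ell_c+L$.

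\medskip
In both cases (P2) holds, and the surplus does not decrease. The set $T\cap H$ loses only whole $H$-clusters, so (P1) holds as well.
\end{proof}

Three more moves create the surplus. This step adapts the guessing phase of~\cite{JSS20}.

\begin{lemma}\label{lem:prepare}
One can choose $H$, $L$, an integer $g\in\set{0,\dots,n}$, and at most four moves so that the resulting instance is prepared.
\end{lemma}
\begin{proof}
Start from Lemma~\ref{lem:save}. Do the following three times, stopping early if $T\cap H$ is empty. Choose $v\in T\cap H$ of maximum gain, let $c$ be its center, and apply the move
\[
(v,\ell_v),\ (c,\ell_c-\ell_v).
\]
The first bundle settles $D_3(v)$. Every neighbor of $c$ receives credit $\ell_c$. By (P1), the neighbors of $c$ in $T$ are the members of its cluster and some low clients, so all of them are settled. Remove them from $T$, and shrink the sets $S_u$ of the remaining low clients to their new sizes.

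No remaining client uses $S_c$, so the cost falls by at least $\ell_c$, the size of the move. Thus (P1) and (P2) persist. The surplus grows by at least $\gain(v)$. No gain increases, because the removed clients now have weight $0$.

At the end, let $g$ be the largest remaining gain, or $0$ if $T\cap H$ is empty. Then (P4) holds. If $g>0$, we made three moves and each added at least $g$ to the surplus, so (P3) holds.
\end{proof}

\subsection{Big and small clients}\label{sec:bigsmall}

Fix a prepared instance and its witness $T$. The following notions do not depend on $T$, so the algorithm can compute them.

\begin{definition}\label{def:big}
Let $c$ be a high client.
\begin{itemize}
\item A \emph{core} of $c$ is a client $b\in D_2(c)$ with $w(D_1(b))>2g$.
\item The client $c$ is \emph{closed} if $w(D_1(b)\setminus D_1(c))\le g$ for all $b\in D_2(c)$.
\item The client $c$ is \emph{big} if it is closed and has a core.
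\end{itemize}
Join two big clients if they are within two hops, and call the connected components \emph{groups}. A client $v$ is \emph{small} if it is low, or if it is high, $w(D_2(v))\le3g$, and $D_2(v)$ contains no big client. Let $\Sm$ be the set of small clients.
\end{definition}

\begin{observation}\label{obs:small}
If a small client $v$ is within two hops of a big client $c$, then $v\prec c$, and hence $\ell_v\le\ell_c$.
\end{observation}

Some clients are neither big nor small. The next lemma shows that the witness contains such clients only next to big centers.

\begin{lemma}\label{lem:cover}
Every client of $T\setminus\Sm$ lies in a cluster whose center is big.
\end{lemma}
\begin{proof}
We first show that every center $c$ is closed. Let $b\in D_2(c)$ and $u\in D_1(b)\cap T$. The high client $b$ is within two hops of both $u$ and $c$. By (P1), $u$ is in the cluster of $c$, so $u\in D_1(c)$. Hence $D_1(b)\setminus D_1(c)\subseteq D_3(c)\setminus T$, and this set has weight at most $g$ by (P4).

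Now let $v\in T\cap H$ have a center $c$ that is not big, and so has no core. We show that $v$ is small. Since $c$ is not its own core, $w(D_1(c))\le2g$. By (P1), $D_2(v)\cap T\subseteq D_1(c)$, and by (P4), $w(D_2(v)\setminus T)\le g$. Thus $w(D_2(v))\le3g$.

Suppose that $D_2(v)$ contains a big client $c'$, and let $b$ be a core of $c'$. As $c'$ is closed, $D_1(b)\cap D_1(c')$ has weight greater than $g$. This set lies in $D_3(v)$, so by (P4) it contains some $u\in T$. Both $u$ and $v$ are within two hops of $c'$, so by (P1) they are in the same cluster. Thus $u$ is adjacent to both $b$ and $c$. Since $b\preceq c'\preceq v\preceq c$, the client $b$ is a core of $c$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:groups}
Each group contains at most one center.
\end{lemma}
\begin{proof}
We use two facts about big clients $c$ and $c'$.
\begin{enumerate}
\item[(a)] \emph{If $c'\in D_2(c)$, then every core $b$ of $c'$ is a core of $c$.} The sets $D_1(b)\setminus D_1(c')$ and $D_1(c')\setminus D_1(c)$ each have weight at most $g$, while $w(D_1(b))>2g$. So $D_1(b)$ meets $D_1(c)$, and $h(b,c)\le2$. Also $b\preceq c'\preceq c$.
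\item[(b)] \emph{If $c$ and $c'$ have a common core $b$, then $h(c,c')\le2$.} Each of $D_1(c)$ and $D_1(c')$ misses weight at most $g$ of $D_1(b)$, so they intersect.
\end{enumerate}
Let $c^*$ be the largest client of a group. Suppose that members $c,c'$ satisfy $h(c^*,c)\le2$ and $h(c,c')\le2$. By (a), a core of the smaller of $c,c'$ is a core of both. By (a) again, it is a core of $c^*$. So (b) gives $h(c^*,c')\le2$. By induction along paths, the whole group is within two hops of the high client $c^*$. The lemma now follows from (P1).
\end{proof}

\subsection{The budgeting problem and round-or-cut}\label{sec:budget}

We now describe one iteration of round-or-cut on a prepared instance. Given $x\in\QQ^C$, Algorithm~\ref{alg:reserve} lets the small clients reserve facilities, and then moves their weights onto those facilities. A reserved facility is not yet open.

\begin{algorithm}[ht]
\caption{Reserving facilities and distributing weights}\label{alg:reserve}
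\begin{algorithmic}[1]
\Require $x\in\QQ^C$
\For{$v\in\Sm$ in nonincreasing order of $x_v$}
  \While{the neighbors of $v$ own fewer than $\ell_v$ facilities in total}
     \State reserve an unreserved facility of $B_v$, with \emph{owner} $v$\label{ln:reserve}
  \EndWhile
  \State $N_v\gets$ the facilities currently owned by neighbors of $v$
\EndFor
\State choose payments $p_{vf}\ge0$, for $v\in\Sm$ and $f\in N_v$, with $\sum_fp_{vf}=w_v$ for each $v$, so as to minimize $\sum_f\load(f)^2$, where $\load(f):=\sum_vp_{vf}$\label{ln:balance}
\end{algorithmic}
\end{algorithm}

Line~\ref{ln:reserve} is always possible: every reserved facility of $B_v$ is owned by a neighbor of $v$, so there are fewer than $\ell_v\le\abs{B_v}$ of them. By the loop condition, the sequence of owners is admissible. Moreover $\abs{N_v}\ge\ell_v$, and the owner $u$ of any facility of $N_v$ has $x_u\ge x_v$.

Line~\ref{ln:balance} is a convex quadratic program, which can be solved exactly in polynomial time~\cite{KTK80}. Its load vector is a lexicographically optimal base in the sense of Fujishige~\cite{Fuj80}. Call $v$ a \emph{payer} of $f$ if $p_{vf}>0$. We need only the following property, which holds because shifting a little payment to a less loaded facility would lower the objective.

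\begin{observation}\label{obs:balance}
If $v$ is a payer of $f$, then $\load(f')\ge\load(f)$ for all $f'\in N_v$.
\end{observation}

For a big client $c$, let $A_c$ be the set of facilities owned by neighbors of $c$. For a set $J$ of big clients, let $A_J:=\bigcup_{c\in J}A_c$. We will see that $\ell_c$ facilities of $B_c$ serve all payers of $A_c$. This motivates the following problem.

\begin{definition}[Budgeting problem]\label{def:budget}
Choose a set $J$ of big clients, at most one from each group, and a set $X$ of reserved facilities disjoint from $A_J$, subject to $\sum_{c\in J}\ell_c+\abs X\le k-L$. Maximize
\[
\sum_{c\in J}w(D_1(c)\setminus\Sm)+\load(A_J)+\load(X).
\]
Let $\optB$ be the maximum.
\end{definition}

Lemma~\ref{lem:round} rounds when $\optB$ is large, Lemma~\ref{lem:cut} cuts when it is not, and Lemma~\ref{lem:dp} computes it.

\begin{lemma}\label{lem:round}
From an optimal pair $(J,X)$, one can find in polynomial time at most $k$ facilities that serve weight at least $\optB-3g$.
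\end{lemma}
\begin{proof}
For each $c\in J$, open $\ell_c$ facilities of $B_c$. They serve $D_1(c)$. These sets are pairwise disjoint, because clients of different groups have no common neighbor. A payer of a facility of $A_c$ is small and within two hops of $c$, so it too is served, by Observation~\ref{obs:small}. It remains to show that, with at most $\abs X+L$ further facilities, the served small clients have weight at least
\begin{equation}\label{eq:goal}
\load(A_J)+\load(X)-3g .
\end{equation}
Note that the payers of any set $W$ of reserved facilities have total weight at least $\load(W)$. In particular, we are done if $X$ is empty.

Call a reserved facility \emph{free} if it is outside $A_J$. By optimality, $X$ consists of $\abs X$ free facilities of largest load. Let $\mu$ be the least load in $X$. Let $W\subseteq X$ be the set of free facilities of load greater than $\mu$, and open $W$. Every payer $v$ of $W$ is now served. Indeed, if $N_v$ meets $A_J$, then $v$ is within two hops of a client of $J$ and was already served. Otherwise $N_v\subseteq W$ by Observation~\ref{obs:balance}.

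The facilities of load exactly $\mu$ need more care, since opening an arbitrary subset of them may serve nobody. We enlarge $W$ by free facilities of load $\mu$, maintaining that $\abs W\le\abs X$ and that all payers of $W$ are served.

Let $U$ be the set of unserved payers of free facilities of load $\mu$. If $U$ is empty, then all payers of $A_J\cup X$ are served and we are done. Otherwise, let $v$ be the $\prec$-largest client of $U$, and put $W':=W\cup N_v$. Since $v$ is unserved, $N_v$ misses $A_J$. By Observation~\ref{obs:balance}, every facility of $W'\setminus W$ then has load exactly $\mu$. So an unserved payer $u$ of $W'$ belongs to $U$. Furthermore, $u$ and $v$ are both adjacent to the owner of a facility of $N_u\cap N_v$. Hence
\begin{equation}\label{eq:payer}
u\preceq v\quad\text{and}\quad h(u,v)\le2\qquad\text{for every unserved payer $u$ of $W'$.}
\end{equation}
\begin{itemize}
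\item If $\abs{W'}\le\abs X$, open $W'$. For $u$ as in \eqref{eq:payer}, the set $N_v$ has at least $\ell_v\ge\ell_u$ facilities, and their owners are within three hops of $u$. So all payers of $W'$ are served, and so is $v$. Set $W\gets W'$ and repeat.
\item If $\abs{W'}>\abs X$, open $\min\set{L,\ell_v}$ facilities of $B_v$ and stop. These serve every low client $u$ in \eqref{eq:payer}. Any high client in \eqref{eq:payer} forces $v$ to be high, and lies in $D_2(v)$. That set has weight at most $3g$ because $v$ is small. Thus the payers of $A_J\cup W'$ are all served, except for weight at most $3g$. Both $W'$ and $X$ consist of all free facilities of load greater than $\mu$ and some of load $\mu$. Hence $\load(W')\ge\load(X)$, which gives \eqref{eq:goal}.
\end{itemize}
Each repetition serves a new client, so the process ends. Altogether we open at most $\sum_{c\in J}\ell_c+\abs X+L\le k$ facilities.
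\end{proof}

\begin{lemma}\label{lem:cut}
If $\optB\le m+3g-1$, then one can compute a vector $y$ with $y\cdot x\le0$, $y(T)\ge1$, and $\|y\|_1\le2n$.
\end{lemma}
\begin{proof}
For small $u$, let $\lambda_u$ be the total load of the facilities that $u$ owns. For all other $u$, let $\lambda_u:=w_u$. Put $y:=w-\lambda$. We obtain $\lambda$ from $w$ by moving each payment from its payer to an owner whose $x$-value is at least as large. Hence $y\cdot x\le0$ and $\|y\|_1\le2n$. By (P3), it remains to show that $\lambda(T)\le\optB$.

Let $J$ be the set of big centers of $T$. By Lemma~\ref{lem:groups}, it has at most one client in each group. Let $X$ be the set of reserved facilities outside $A_J$ whose owners are in $T$. Lemma~\ref{lem:admissible} maps $X$ injectively into $S(T)$, sending a facility with owner $u$ into $S_u$. Such an owner is adjacent to no $c\in J$, so the image avoids the pairwise disjoint sets $S_c$ for $c\in J$. By (P2),
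\[
\abs X+\sum_{c\in J}\ell_c\le\abs{S(T)}\le k-L .
\]
So $(J,X)$ is feasible. Every facility with an owner in $T$ lies in $A_J\cup X$, so $\lambda(T\cap\Sm)\le\load(A_J)+\load(X)$. By Lemma~\ref{lem:cover}, $\lambda(T\setminus\Sm)\le\sum_{c\in J}w(D_1(c)\setminus\Sm)$. Adding these gives $\lambda(T)\le\optB$.
\end{proof}

\begin{lemma}\label{lem:dp}
An optimal pair $(J,X)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Clients of different groups have no common neighbor, so the sets $A_G$ for the groups $G$ are pairwise disjoint. Form one \emph{block} from each group $G$ together with $A_G$, and one more block from the remaining reserved facilities. Both the objective and the budget are sums over blocks.

Let $V_i(b)$ be the best value attainable in block $i$ with budget $b$. To compute it, try each big client $c$ of the block with $\ell_c\le b$, and add up to $b-\ell_c$ of the most loaded facilities of the block outside $A_c$. Also try taking no big client and up to $b$ most loaded facilities. The best value from the first $i$ blocks with budget $b$ satisfies
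\[
\Phi(0,b)=0,\qquad \Phi(i,b)=\max_{0\le b'\le b}\bigl(\Phi(i-1,b-b')+V_i(b')\bigr).
\]
We fill this table for all $b\le k-L$ and trace back an optimal pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Guess $r$, and then the objects of Lemma~\ref{lem:prepare}: the final segment $H$, the integers $L$ and $g$, and at most four moves of at most three bundles each. There are polynomially many possibilities. For the correct guess, applying the moves gives a prepared instance with some witness $T$.

Given $x$, run Algorithm~\ref{alg:reserve} and solve the budgeting problem by Lemma~\ref{lem:dp}. If $\optB>m+3g-1$, then Lemma~\ref{lem:round} serves weight greater than $m-1$. Weights are integers, so this is a solution of the prepared instance. Otherwise Lemma~\ref{lem:cut} supplies a cut. By Lemma~\ref{lem:perceptron}, we find a solution after at most $4n^3$ cuts.

Finally, apply Lemma~\ref{lem:undo} to the moves in reverse order. The result is a set of at most $k$ facilities that serves at least $m$ clients of the original instance within distance $7r$.
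\end{proof}

\section{Conclusion}

Combining outliers with non-uniform fault-tolerance costs only a constant factor. Assuming $\mathrm P\ne\mathrm{NP}$, the best ratio for \fkso lies between $3$ and $7$, and it is exactly $3$ once either $k$ or $m$ may be violated by a small constant fraction. We have not closed the gap for the unrelaxed problem. By Corollary~\ref{cor:eps}, a hardness result above $3$ would have to rely on meeting both constraints almost exactly. On the algorithmic side, our proof uses the third hop to ensure that no low client is adjacent to two groups, which is what makes the budgeting problem decompose. A natural step toward a smaller ratio is to solve that problem when groups may share low neighbors.

\end{document}
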